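# A short proof of uniqueness for the radial Stefan problem with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Nadtochiy and Shkolnikov proved that the radially symmetric two-phase Stefan problem with surface tension has at most one physical solution. We give a short, self-contained proof under weaker assumptions on the data. The main step is a lower bound on the speed of the interface, read off directly from the growth condition. It shows that the curvature, the cold core and the liquid phase all contribute lower-order terms when two solutions are compared. No regularity theory for the free boundary is needed.

## 1. Introduction

### 1.1. The theorem

Fix $0<a<b$ and a bounded Borel function $f:(a,\infty)\to[0,\infty)$. In the notation of [GNS], $a=r_0$ is the radius of the cold core, $b=\Lambda_{0-}$ is the initial radius of the solid, and $f=w(0-,\cdot)$ is the initial temperature relative to the Gibbs–Thomson value.

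Let $\nu(dx)=x^2\,dx$, and write $\nu(x,y)=(y^3-x^3)/3$, also when $x>y$. Under $\mathbb P^x$, let $R$ be a three-dimensional Bessel process started at $x$, and put $\tau_c=\inf\{s\ge0:R_s\le c\}$.

A *solution with data $(b,f)$* is a right-continuous function with left limits $\Lambda:[0,\zeta)\to(a,\infty)$ such that

$$
\nu(\Lambda_t,b)=\int_a^\infty f(x)\,\mathbb P^x(\tau\le t\wedge\tau_a)\,\nu(dx),\qquad 0\le t<\zeta, \tag{G}
$$

where $\tau=\inf\{s\ge0:(R_s-\Lambda_s)(R_0-b)\le0\}$. Since $f\ge0$, every solution is non-increasing and at most $b$. We set $\Lambda_{0-}=b$.

For finite $t\le\zeta$ define

$$
\mu_t(A)=\int_a^\infty f(x)\,\mathbb P^x(R_t\in A,\ t\le\tau\wedge\tau_a)\,\nu(dx),
$$

$$
J_t=\big\{x\in[a,\Lambda_{t-}):\ \nu(x,\Lambda_{t-})>\mu_t([x,\Lambda_{t-}))\big\}.
$$

Both depend on $\Lambda$ only through its restriction to $[0,t)$. The solution is *physical* if

$$
\Lambda_t=\sup J_t\ \text{ for all }t<\zeta,\qquad\text{and}\qquad J_\zeta\subset\{a\}\ \text{ if }\zeta<\infty. \tag{P}
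$$

Conditions (G) and (P) are (1.7) and (1.10) of [GNS]. The condition on upward jumps stated there holds automatically when $f\ge 0$. The radius after the initial jump, $b_0=\sup(J_0\cup\{a\})$, depends only on the data.

**Theorem 1.** *Let $f\ge0$ be bounded and Borel. Assume that*

1. *$f(x)\le C_0(x-b)$ for all $x>b$, for some constant $C_0$;*
2. *if $b_0>a$, then $f$ is monotone on some interval $(b_0-\varepsilon,b_0)$.*

*Then there is at most one physical solution $(\Lambda,\zeta)$ with data $(b,f)$.*

The main theorem of [GNS] (Theorem 1.2 there) has the same conclusion. It assumes that $0\le f(x)\le C(x-b)x^{-2}$ for $x\ge b$. It also assumes that on $(a,b]$ the function $f$ is non-negative, bounded, and changes monotonicity finitely often on compact intervals. These assumptions imply ours, so Theorem 1 contains that theorem.

### 1.2. Previous work

Physical solutions of the radial problem were introduced by Nadtochiy and Shkolnikov [NS]. To our knowledge, the only previous proof of their uniqueness is that of [GNS]. It has three parts:

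- a sharp estimate for the solid phase, from a geometric analysis of three-dimensional Brownian paths (Proposition 3.1 there);
- an estimate for the liquid phase, from two auxiliary one-phase Stefan problems, a time-reversed flow and a subadditivity property (Proposition 3.2);
- a regularity theory, including Hölder and $C^1$ estimates for the interface and a study of the zero curves of $\partial_xw$ (Section 4 and the appendices).

More is known for the flat one-phase problem. Ledger and Søjmark [LS] proved uniqueness for weak feedback, and local uniqueness, by a comparison in the supremum norm. Delarue, Nadtochiy and Shkolnikov [DNS] proved global uniqueness for piecewise monotone data, and Mustapha and Shkolnikov [MS] treated oscillating data. Munoz [Mu] showed that solutions become locally monotone at positive times, so that short-time uniqueness implies global uniqueness.

Blore and Hambly [BH] gave a short one-phase uniqueness argument based on a Laplace transform and the minimal solution. The monotonicity that produces minimal solutions fails with two phases: moving the interface inward absorbs more particles from the solid but fewer from the liquid.

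### 1.3. What is new

We keep the outline of [DNS] and [GNS], which is to restart at the first time of disagreement and compare in the supremum norm. The coupling of Bessel processes, the time-reversal formula for the temperature, and the idea that the deficit $1-f$ in the solid should dominate the liquid all appear in [GNS]. The three parts listed above are replaced by two short lemmas.

- **A speed bound (Lemma 4).** We introduce one quantity $\eta_t$, essentially the total deficit absorbed by time $t$. The interface moves at average speed at least of order $1/\eta_t$. This bounds the effect of the liquid by $O(\eta_t)$, and it also gives $t=o(\eta_t)$. All errors of order $t$ are therefore harmless, so crude estimates suffice for the curvature and the core.
- **A martingale bound on oscillations (Lemma 5).** Tracing oscillations backward in time is a classical idea [Ma], used for Stefan problems in [DNS, GNS, Mu]. The statement of Lemma 5 is modelled on Munoz's local monotonicity result. We trace the oscillations along sample paths selected by optional stopping, which requires no derivative estimates at the interface.

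We use no result from the papers on Stefan problems cited above. In particular, we neither use nor reprove the regularity theorem [GNS, Theorem 1.4].

### 1.4. Classical facts used

Let $B$ be a standard Brownian motion and $B_t^*=\max_{s\le t}|B_s|$. See [RY] for (F1) and (F2), and [Do] and [Kr, §8.4] for (F3).

**(F1)** We have $\mathbb E\max_{s\le h}B_s=\sqrt{2h/\pi}$ and $\mathbb E(B_t^*)^k=c_kt^{k/2}$ with $c_k<\infty$. For $m>0$, the variable $\sup_{s\ge0}(B_s-ms)$ is exponential with mean $1/(2m)$.

**(F2)** The process $R$ is the modulus of a Brownian motion in $\mathbb R^3$, solves $dR=ds/R+dB$, and is reversible with respect to $\nu$. For $x>c>0$, we have $\mathbb P^x(\tau_c\le t)=\frac cx\,\mathbb P(|B_t|\ge x-c)$. In particular,

$$
\mathbb P^x(\tau_c>t)\le (x-c)\big(a^{-1}+t^{-1/2}\big),\qquad x>c\ge a. \tag{1}
$$

**(F3)** Let $U$ be a bounded Borel function on an open subset of $\mathbb R\times\mathbb R^3$. Suppose that, inside every compact cylinder in this set, $U$ equals its expected value at the exit point of Brownian motion run backward in time. Then $U$ is a smooth solution of $\partial_tU=\frac12\Delta U$ and is real analytic in the space variable.

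## 2. Reduction to two propositions

Call the data $(b,f)$ *admissible* if the following conditions on the liquid and the solid hold:

$$
f(x)\le C_0(x-b)\quad\text{for all }x>b,\text{ for some constant }C_0; \tag{L}
$$

$$
f<1\text{ on some }(b-\varepsilon,b),\quad\text{and}\quad\int_x^b(1-f)\,d\nu=o\big(1-f(x)\big)\ \text{ as }x\uparrow b. \tag{S}
$$

**Proposition 2 (local uniqueness).** *Let $\Lambda,\widetilde\Lambda$ be solutions with the same admissible data $(b,f)$, and suppose $\Lambda_0=\widetilde\Lambda_0=b$. Then $\Lambda=\widetilde\Lambda$ on $[0,T]$ for some $T>0$.*

**Proposition 3 (restart).** *Let $\Lambda$ be a physical solution and $0\le t<\zeta$. There is a bounded Borel function $f_t\ge0$, determined by the data and $\Lambda|_{[0,t]}$, such that $\Lambda_{t+\cdot}$ is a solution with data $(\Lambda_t,f_t)$. These data are admissible if $t>0$. Under the assumptions of Theorem 1, they are also admissible if $t=0$.*

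**Proof of Theorem 1.** Let $(\Lambda,\zeta)$ and $(\widetilde\Lambda,\widetilde\zeta)$ be physical solutions. Let $t\le\zeta\wedge\widetilde\zeta$ be maximal such that $\Lambda=\widetilde\Lambda$ on $[0,t)$. We may assume $t<\infty$.

The two solutions have the same set $J_t$. By (P), each of the equalities $t=\zeta$ and $t=\widetilde\zeta$ is equivalent to $J_t\subset\{a\}$. So either $t=\zeta=\widetilde\zeta$ and we are done, or $t<\zeta\wedge\widetilde\zeta$ and $\Lambda_t=\sup J_t=\widetilde\Lambda_t$.

In the second case, Proposition 3 shows that $\Lambda_{t+\cdot}$ and $\widetilde\Lambda_{t+\cdot}$ are solutions with the same admissible data and no initial jump. Proposition 2 then contradicts the maximality of $t$. $\square$

## 3. Proof of Proposition 2

By right-continuity, we can work on a time interval $[0,T_0]$, with $0<T_0\le1$, on which both solutions are at least $(a+b)/2$. The letter $C$ denotes positive constants that depend only on $a$, $b$, $\|f\|_\infty$ and $C_0$. Sections 3.1 and 3.2 apply equally to $\Lambda$ and $\widetilde\Lambda$.

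### 3.1. The absorbed interval

Drive all particles by one Brownian motion:

$$
R^x_s=x+B_s+\int_0^s\frac{dr}{R^x_r\vee a},\qquad x>a.
$$

Until it reaches $a$, the process $R^x$ is a Bessel process. The drift takes values in $[0,1/a]$ and is $a^{-2}$-Lipschitz. Hence

$$
0\le R^x_s-x-B_s\le s/a,\qquad R^y_s-R^x_s\ge e^{-s/a^2}(y-x)\quad\text{for }y\ge x. \tag{2}
$$

Say that $x$ is *absorbed by time $t$* if $\tau\le t\wedge\tau_a$ for the path $R^x$. Explicitly, this means that for some $s\le t$:

- $R^x_s\ge\Lambda_s$ and $R^x>a$ on $[0,s]$, in the case $x\le b$;
- $R^x_s\le\Lambda_s$, in the case $x\ge b$.

Since the paths are ordered, the absorbed points form an interval containing $b$. Denote its endpoints by $X_t\le b\le Y_t$. By Fubini's theorem, (G) becomes

$$
\nu(\Lambda_t,b)=\mathbb E\int_{X_t}^{Y_t}f\,d\nu. \tag{3}
$$

The endpoints satisfy

$$
Y_t\le\sup_{s\le t}(\Lambda_s-B_s),\qquad
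\Lambda_t-B_t^*-\frac ta\ \le\ X_t\ \le\ \inf_{s\le t}(\Lambda_s-B_s)+C(B_t^*)^2. \tag{4}
$$

The first two inequalities are immediate from (2). For the third, fix $s\le t$ and put $x=\Lambda_s-B_s$. If $B_t^*<(b-a)/4$, then (2) gives $R^x>a$ on $[0,t]$ and $R^x_s\ge\Lambda_s$, so $X_t\le x$. Otherwise, $X_t-x\le(b-a)/2+B_t^*\le C(B_t^*)^2$.

For $0\le h\le t$, the infimum in (4) is at most $\Lambda_{t-h}-\max_{[t-h,t]}B$. Thus (4) and (F1) give

$$
\mathbb E(X_t-\Lambda_t)^2\le Ct,\qquad
\mathbb EX_t\le\Lambda_{t-h}-\sqrt{2h/\pi}+Ct\quad(0\le h\le t). \tag{5}
$$

### 3.2. The speed bound

Define

$$
\eta_t=t+\mathbb E\int_{X_t}^b|1-f|\,d\nu .
$$

This function is non-decreasing and at most $C$. It tends to $0$ as $t\downarrow0$, by (5) and because $\Lambda_t\to b$.

**Lemma 4.** *We have $t/\eta_t\to0$ as $t\downarrow0$, and $\mathbb E[Y_t^2(Y_t-b)]\le C\eta_t$.*

**Proof.** Fix $t>0$ and let $s\le t$. Dropping the liquid part of (3) gives $\nu(\Lambda_s,b)\ge\mathbb E\,\nu(X_s,b)-\eta_t$. By Taylor's formula,

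$$
\eta_t\ \ge\ \mathbb E\,\nu(X_s,\Lambda_s)\ \ge\ \Lambda_s^2\,(\Lambda_s-\mathbb EX_s)-b\,\mathbb E(X_s-\Lambda_s)^2 .
$$

Since $s\le\eta_t$, the first bound in (5) yields $\Lambda_s-\mathbb EX_s\le C\eta_t$. The second bound in (5) then shows that, with $\ell=C\eta_t$,

$$
\Lambda_{s-h}-\Lambda_s\ge\sqrt{2h/\pi}-\ell,\qquad 0\le h\le s\le t.
$$

So $\Lambda$ drops by at least $\ell$ over every subinterval of $[0,t]$ of length $2\pi\ell^2$. Therefore

$$
b-\Lambda_s\ \ge\ \ell\Big\lfloor\frac{s}{2\pi\ell^2}\Big\rfloor\ \ge\ \frac{s}{2\pi\ell}-\ell,\qquad 0\le s\le t. \tag{6}
$$

Taking $s=t$ gives $t/\ell\le2\pi(b-\Lambda_t+\ell)\to0$, which is the first claim.

Inserting (6) into (4) gives

$$
0\le Y_t-b\le\ell+\sup_{s\ge0}\Big(-B_s-\frac{s}{2\pi\ell}\Big).
$$

The supremum is exponential with mean $\pi\ell$. Hence $\mathbb E(Y_t-b)^k\le C\ell^k\le C\eta_t$ for $k=1,2,3$, and the second claim follows. $\square$

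### 3.3. Comparing the two solutions

Suppose that $\Delta=\sup_{[0,T]}|\Lambda-\widetilde\Lambda|$ is positive for every $T\in(0,T_0]$. We will reach a contradiction for small $T$.

**Step 1: choice of a time.** By right-continuity, there is $t_1\in(0,\frac12)$ such that $|\Lambda-\widetilde\Lambda|<\Delta/2$ on $[0,t_1]$. Choose $t\le T$ with $|\Lambda_t-\widetilde\Lambda_t|\ge(1-t_1)\Delta$. Then $t>t_1$. After exchanging the solutions if necessary, we therefore have $\widetilde\Lambda_t-\Lambda_t\ge(1-t)\Delta$.

Put $\delta=e^{t/a^2}\Delta$. Then $t$ and $\delta$ are positive, both tend to $0$ with $T$, and

$$
(1-Ct)\,\delta\le\widetilde\Lambda_t-\Lambda_t\le\delta. \tag{7}
$$

Write $X,Y$ and $\widetilde X,\widetilde Y$ for the endpoints of the two absorbed intervals at time $t$.

**Step 2: an upper bound on the deficit near $X$.** By (2), moving a starting point by $\delta$ moves its path on $[0,t]$ by at least $\Delta$ in the same direction. So if $\Lambda$ absorbs $x$ and $x+\delta\le b$, then $\widetilde\Lambda$ absorbs $x+\delta$. Likewise, if $\Lambda$ absorbs $x$ and $x-\delta\ge b$, then $\widetilde\Lambda$ absorbs $x-\delta$. Hence

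$$
\widetilde X\le(X+\delta)\wedge b,\qquad\widetilde Y\ge(Y-\delta)\vee b.
$$

Subtract the two instances of (3), and use $f\ge0$, (L) and Lemma 4:

$$
\begin{aligned}
\nu(\Lambda_t,\widetilde\Lambda_t)
&\le\mathbb E\int_X^{(X+\delta)\wedge b}f\,d\nu+C_0\,\delta\,\mathbb E[Y^2(Y-b)]\\
&\le\mathbb E\int_X^{(X+\delta)\wedge b}f\,d\nu+C\delta\eta_t .
\end{aligned}\tag{8}
$$

On the other hand, expanding the cubes and using (7) and (5) with $h=0$, we get

$$
\begin{aligned}
\mathbb E\,\nu(X,X+\delta)
&=\nu(\Lambda_t,\Lambda_t+\delta)+\delta\,\mathbb E(X-\Lambda_t)^2+\delta(2\Lambda_t+\delta)\,\mathbb E(X-\Lambda_t)\\
&\le\nu(\Lambda_t,\widetilde\Lambda_t)+C\delta t .
\end{aligned}\tag{9}
$$

Let $\Psi(x)=\int_{x\wedge b}^b(1-f)\,d\nu$ for $x\ge a$. Combining (8) and (9) with $t\le\eta_t$ gives

$$
\mathbb E\big[\Psi(X)-\Psi(X+\delta)\big]\le C_1\delta\eta_t, \tag{10}
$$

where $C_1\ge1$ depends only on $a$, $b$, $\|f\|_\infty$ and $C_0$.

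**Step 3: a larger lower bound.** By (S), there is $\varepsilon>0$, independent of $T$, such that

$$
f(x)<1\quad\text{and}\quad x^2(1-f(x))\ge4C_1\Psi(x)\qquad\text{for }b-\varepsilon<x<b.
$$

The function $\Psi$ is Lipschitz and vanishes on $[b,\infty)$, so $e^{4C_1x}\Psi(x)$ is non-increasing on $(b-\varepsilon,\infty)$.

Take $T$ so small that $4C_1\delta\le1$ and $b-\Lambda_t\le\varepsilon/2$. On the event $\{X>b-\varepsilon\}$,

$$
\Psi(X)-\Psi(X+\delta)\ \ge\ (1-e^{-4C_1\delta})\,\Psi(X)\ \ge\ 2C_1\delta\int_X^b|1-f|\,d\nu .
$$

On the complementary event, the first and last expressions are at most $C\delta$ in absolute value. That event has probability at most $Ct/\varepsilon^2$, by (5) and Chebyshev's inequality. Hence

$$
\mathbb E\big[\Psi(X)-\Psi(X+\delta)\big]\ge2C_1\delta(\eta_t-t)-C\delta t/\varepsilon^2 .
$$

Together with (10), this gives $\eta_t\le C(1+\varepsilon^{-2})\,t$. For small $T$ this contradicts Lemma 4, which holds for both solutions. Proposition 2 is proved. $\square$

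## 4. Proof of Proposition 3

### 4.1. The data at time $t$, and condition (L)

For $0<t<\zeta$, define the solid and liquid temperatures

$$
\begin{aligned}
u(t,x)&=\mathbb E^x\big[f(R_t);\ a<R_s<\Lambda_{t-s}\text{ for all }s\in(0,t]\big],\\
v(t,x)&=\mathbb E^x\big[f(R_t);\ R_t>b,\ R_s>\Lambda_{t-s}\text{ for all }s\in(0,t]\big].
\end{aligned}
$$

Set $u(0,\cdot)=f\mathbf 1_{(a,b)}$ and $v(0,\cdot)=f\mathbf 1_{(b,\infty)}$. Both $u$ and $v$ take values in $[0,\|f\|_\infty]$, and $v(t,x)=0$ for $x<\Lambda_{t-}$.

For $t>0$, the event $\{t\le\tau\wedge\tau_a\}$ is the disjoint union of

$$
\{a<R_s<\Lambda_s\text{ for all }s<t\}\qquad\text{and}\qquad\{R_0>b,\ R_s>\Lambda_s\text{ for all }s<t\}.
$$

Reversing time by (F2), we find that $\mu_t$ has $\nu$-density $u(t,\cdot)+v(t,\cdot)$. This is also true for $t=0$.

The event $\{t<\tau\wedge\tau_a\}$ imposes the same constraints at $s=t$ as well. So the particles that survive beyond time $t$ have $\nu$-density

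$$
f_t=u(t,\cdot)\,\mathbf 1_{(a,\Lambda_t)}+v(t,\cdot)\,\mathbf 1_{(\Lambda_t,\infty)} .
$$

Subtracting (G) at time $t$ from (G) at time $t+h$ gives

$$
\nu(\Lambda_{t+h},\Lambda_t)=\int_a^\infty f(x)\,\mathbb P^x\big(t<\tau\le(t+h)\wedge\tau_a\big)\,\nu(dx).
$$

For a surviving particle, $R_t-\Lambda_t$ has the same sign as $R_0-b$. By the Markov property at time $t$, the last display is therefore (G) for $\Lambda_{t+\cdot}$ with data $(\Lambda_t,f_t)$.

These data satisfy (L). For $t=0$, this follows from assumption 1 of Theorem 1, since $\Lambda_0\le b$. For $t>0$, it follows from (1), since $v(t,x)\le\|f\|_\infty\,\mathbb P^x(\tau_{\Lambda_t}>t)$ for $x>\Lambda_t$.

### 4.2. Oscillations in the solid

**Lemma 5.** *For $0<t<\zeta$, the function $g_t=u(t,\cdot)\vee\frac12$ is monotone on a left neighbourhood of $\Lambda_t$.*

**Proof.** An *$n$-zigzag at time $t$* is a sequence $x_0<x_1<\dots<x_{2n}$ in $(a,\Lambda_t)$ with

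$$
g_t(x_0)>g_t(x_1)<g_t(x_2)>\dots<g_t(x_{2n}).
$$

If the lemma fails, then $g_t$ has both strict rises and strict falls in every left neighbourhood of $\Lambda_t$, so there are $n$-zigzags for every $n$. It therefore suffices to bound $n$.

The set $D=\{(s,x):0<s<\zeta,\ a<x<\Lambda_s\}$ is open, because $\Lambda$ is non-increasing and right-continuous. By the strong Markov property, (F3) applies to $u(s,|z|)$. So $u$ is continuous on $D$ and analytic in $x$ there.

*Step 1: zigzags have bounded length at some earlier time.* A monotone function is differentiable almost everywhere. Fix $r\in(0,t)$ at which $\Lambda$ is differentiable. Then there is $\kappa$ such that $\Lambda_{r-s}\le\Lambda_r+\kappa s$ for all $s\in[0,r]$. Since $R_s\ge x+B_s$,

$$
u(r,x)\le\|f\|_\infty\,\mathbb P\Big(\max_{s\le r}(B_s-\kappa s)\le\Lambda_r-x\Big).
$$

The maximum is almost surely positive, so $u(r,x)\to0$ as $x\uparrow\Lambda_r$. By (1), also $u(r,x)\to0$ as $x\downarrow a$.

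Thus $\{x\in(a,\Lambda_r):u(r,x)\ge\frac12\}$ is compact, and $u(r,\cdot)$ is non-constant if this set is non-empty. By analyticity, the set contains a finite number $N$ of critical points of $u(r,\cdot)$. An $n$-zigzag at time $r$ produces such a critical point in each interval $(x_{2k-1},x_{2k+1})$, $1\le k<n$. Hence $n\le N+1$.

*Step 2: an $n$-zigzag at time $t$ yields one at time $r$.* For a continuous path $\gamma$, let $\rho$ be the first time $s$ at which $(t-s,\gamma_s)\notin D$, and put

$$
M_s(\gamma)=u(t-s,\gamma_s)\,\mathbf 1_{\{s<\rho\}},\qquad 0\le s\le t-r.
$$

Let $x\in(a,\Lambda_t)$. By the Markov property and the continuity of $u$ on $D$, the process $M(R)$ is a bounded right-continuous $\mathbb P^x$-martingale starting at $u(t,x)$.

For any $\varepsilon>0$, we have $M\ge M_0-\varepsilon$ on all of $[0,t-r]$ with positive probability. Otherwise, stopping $M$ when it first falls below this level would lower its mean. Similarly, $M\le M_0+\varepsilon$ throughout with positive probability.

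Given an $n$-zigzag $(x_i)$ at time $t$, choose $\varepsilon>0$ with $2\varepsilon<\min_i|g_t(x_{i+1})-g_t(x_i)|$. By the preceding paragraph, there are continuous paths $\gamma^i$ starting at $x_i$ such that, on $[0,t-r]$,

$$
M(\gamma^i)\ge g_t(x_i)-\varepsilon>\tfrac12\quad(i\text{ even}),\qquad
M(\gamma^i)\le g_t(x_i)+\varepsilon\quad(i\text{ odd}). \tag{11}
$$

The even paths never leave $D$, because $M$ stays positive along them. An odd path lies between its two neighbours, and hence in $D$, up to and including the first time it meets one of them. At that time the two paths would have the same value of $M$, which (11) forbids.

So all the paths stay in $D$ and remain strictly ordered. By (11), their endpoints $\gamma^i_{t-r}$ form an $n$-zigzag at time $r$. Step 1 now gives $n\le N+1$. $\square$

### 4.3. Condition (S)

Write $\beta=\Lambda_t$ and $\psi=1-u(t,\cdot)$. Then $\psi\le1$, and $\psi=1-f_t$ on $(a,\beta)$. The function $\psi\wedge\frac12$ is monotone on a left neighbourhood $I$ of $\beta$. This is Lemma 5 if $t>0$, and it follows from assumption 2 of Theorem 1 if $t=0$.

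By Section 4.1, $J_t$ is the set where the continuous function

$$
\Phi(x)=\int_x^{\Lambda_{t-}}\psi\,d\nu,\qquad a\le x\le\Lambda_{t-},
$$

is positive. Since $\beta=\sup J_t$ and $\Phi(\Lambda_{t-})=0$, we have $\Phi(\beta)=0$, and $\Phi>0$ along a sequence increasing to $\beta$. Hence $\psi$ takes positive values in every left neighbourhood of $\beta$. There are two cases.

- If $\psi\wedge\frac12$ is non-decreasing on $I$, then $\psi$ is bounded below by a positive constant on a left neighbourhood of $\beta$, and (S) follows.
- If $\psi\wedge\frac12$ is non-increasing on $I$, then $\psi>0$ on $I$. For $x\le y$ in $I$ we have $\psi(y)\le2\big(\psi(y)\wedge\frac12\big)\le2\psi(x)$. Therefore $\int_x^\beta\psi\,d\nu\le2\,\nu(x,\beta)\,\psi(x)=o(\psi(x))$, which is (S).

This proves Proposition 3 and completes the proof of Theorem 1. $\square$

## 5. Two by-products

Assumptions 1 and 2 of Theorem 1 were used only to obtain (L) and (S) at time $0$. The same proof therefore gives two further statements.

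1. Assumption 2 can be replaced by condition (S) with $b_0$ in place of $b$. In particular, no monotonicity is needed if $\limsup_{x\uparrow b_0}f(x)<1$.
2. For any bounded Borel $f\ge0$, two physical solutions that agree on some interval $[0,T]$ with $T>0$ are identical. For bounded data, this is the two-phase radial analogue of the local-to-global uniqueness theorem of [Mu].
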